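\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}
\def\bff{\mathbf{f}}
\def\bfg{\mathbf{g}}
\def\bfh{\mathbf{h}}
\def\bfm{\mathbf{m}}
\def\bft{\mathbf{t}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfw{\mathbf{w}}
\def\bfG{\mathbf{G}}
\def\bfH{\mathbf{H}}
\def\bfl{\boldsymbol{\ell}}
\def\bflam{\boldsymbol{\lambda}}
\def\bfphi{\boldsymbol{\phi}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Linearization of corrected Fuchsian systems]{A short proof of analytic linearization for corrected perturbations of Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
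By a theorem of R.~D.~Costin, a nonlinear perturbation of a diagonal Fuchsian system with two finite singularities, whose eigenvalues have positive real parts, has a unique correction which makes it analytically linearizable over a large enough disk. A short proof is given, using the maximum principle and one quadratic inequality in place of saddle point asymptotics and a rapidly convergent iteration. The radius required of the disk is the original one if the eigenvalues are real, and never more than twice that. For nonreal eigenvalues some enlargement is unavoidable: an example shows that the correction may diverge on disks allowed by the original wording.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}
The systems considered here are
$$\cE[\bff]:\qquad \frac{d\bfu}{dx}=\left(\frac{A}{x-1}+\frac{B}{x+1}\right)\bfu+\frac{\bff(x,\bfu)}{Q(x)},\qquad Q(x)=x^2-1,$$
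where $\bfu\in\CC^d$, $A={\rm diag}(a_1,\ldots,a_d)$, $B={\rm diag}(b_1,\ldots,b_d)$, and $\bff$ is holomorphic and $O(|\bfu|^2)$. Equivalently, $Q\bfu'=\Lambda\bfu+\bff$ with
$$\Lambda={\rm diag}(\ell_1,\ldots,\ell_d),\qquad \ell_j(x)=a_j(x+1)+b_j(x-1).$$
One looks for a {\em correction}, independent of $x$, and a substitution,
\be\label{series}
\bfphi(\bfu)=\sum_{|\bfm|\geq2}\bfphi_\bfm\bfu^\bfm,\qquad
\bfu=\bfH(x,\bfw)=\bfw+\sum_{|\bfm|\geq2}\bfh_\bfm(x)\bfw^\bfm,
\ee
such that $\bfH$ {\em linearizes} $\cE[\bff-\bfphi]$, that is, turns it into $\cE[0]$. The $\bfh_\bfm$ must be holomorphic on a domain containing both $1$ and $-1$.

Throughout, $\NN=\{0,1,\ldots\}$, $\lambda_j=a_j+b_j$, and $\bfa,\bfb,\bflam,\bfl$ are the vectors with entries $a_j,b_j,\lambda_j,\ell_j$. For $\bft\in[0,\infty)^d$, and in particular for multi-indices, $|\bft|=\sum t_j$ and $\bft\cdot\bfa=\sum t_ja_j$. The variables $\bfu,\bfw$ are measured in the maximum norm. A point $c\in\CC$ is fixed, and $D_\rho=\{|x-c|<\rho\}$.

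\subsection{Motivation.}
The correction records all the obstructions to linearizing $\cE[\bff]$ at the two singularities at once, much as the correction of \'Ecalle and Vallet \cite{EV} does for resonant vector fields. Unless it converges, however, $\cE[\bff-\bfphi]$ is only a formal object. The proof of convergence in \cite{Analytic}, apparently the only one so far, employs the methods of small denominator theory. The present paper shows that they can be dispensed with.

\subsection{Formal and analytic corrections: earlier results.}\label{prior}
Costin constructed the formal series (\ref{series}) in \cite{NormForm} when the Taylor coefficients of $\bff$ are polynomials in $x$, in \cite{Analytic} for holomorphic $\bff$ and diagonal $A,B$, and in \cite{Multiple} for any number of singularities and without commutativity.

Convergence is the subject of \cite[Theorem 3]{Analytic}. It is assumed there that $\Re a_j>0$ and $\Re b_j>0$, that (\ref{nonres}) below holds, and that the $a_j,b_j$ are not integers and satisfy a Diophantine condition. The center $c$ is taken in the compact set
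$$K=\left\{c_\bft=\frac{\bft\cdot(\bfb-\bfa)}{\bft\cdot(\bfb+\bfa)}\ ;\ \bft\in[0,\infty)^d,\ \bft\neq0\right\}.$$
Note that $c_\bft$ is the zero of $\bft\cdot\bfl$. A radius $\rho_{min}$ is then chosen large enough, the only stated requirement being that it exceed
$$\rho_K=\max\big\{|x-c|\ ;\ x\in K\cup\{1,-1\}\big\}.$$
The conclusion is that if $\bff$ is holomorphic over $D_{\rho_0}$, with $\rho_0>\rho_{min}$, then the series (\ref{series}) converge for small $\bfu,\bfw$ over every $D_\rho$ with $\rho<\rho_0$.

\section{Main Results.}

\subsection{Assumptions.}\label{assume}
The function $\bff$ is holomorphic for $x\in D_{\rho_0}$, $|\bfu|<R_0$, and $\pm1\in D_{\rho_0}$. Of the eigenvalues it is only required that $\Re\lambda_j>0$ for all $j$, and that
\be\label{nonres}
k+\bfm\cdot\bflam-\lambda_j\neq0\qquad(k\in\NN,\ \ \bfm\in\NN^d,\ |\bfm|\geq2,\ \ 1\leq j\leq d).
\ee

\subsection{Analytic linearization.}

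\subsubsection{The number $\rho_*$.}
Consider the quadratic polynomials
\be\label{defP}
s\,Q(x)+(x-c)\;\bft\cdot\bfl(x),\qquad s\geq0,\quad\bft\in[0,\infty)^d,\quad s+|\bft|=1.
\ee
Their leading coefficients $s+\bft\cdot\bflam$ do not vanish, so their zeros form a compact set. Let $\rho_*$ be the largest distance from $c$ to one of these zeros. The cases $s=0$ and $s=1$ show that $\rho_*\geq\rho_K$.

\subsubsection{The convergence theorem.}

\begin{Theorem}\label{Main}
Under the assumptions of \S\ref{assume} the following hold.

(i) There is exactly one pair of formal series (\ref{series}), with $\bfh_\bfm$ holomorphic on $D_{\rho_0}$, such that $\bfH$ linearizes $\cE[\bff-\bfphi]$.

(ii) Suppose $\rho_0>\rho_*$. Then for every $\rho<\rho_0$ there is $R>0$ such that both series converge for $x\in D_\rho$ and $|\bfu|,|\bfw|<R$.
\end{Theorem}

\subsection{The size of the disk.}\label{size}
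Theorem \ref{Main} gives the theorem of \S\ref{prior} for every $\rho_{min}\geq\rho_*$, with fewer conditions on the eigenvalues. The next three statements compare this threshold with $\rho_K$. None of them is used in proving Theorem \ref{Main}.

\begin{Proposition}\label{Radius}
One always has $\rho_*\leq2\rho_K$. If all $a_j,b_j$ are positive, then $\rho_*=\rho_K$.
\end{Proposition}

For nonreal eigenvalues the inequality $\rho_{min}>\rho_K$ is not sufficient. Read as allowing every such $\rho_{min}$, the statement of \cite[Theorem 3]{Analytic} is false.

\begin{Proposition}\label{Diverge}
Let $d=1$, $a=\eta-3i$, $b=\eta+4i$ and $c=\frac{b-a}{b+a}$, with $\eta>0$ small. There are $\rho_0>\rho_K$ and a function $f$ as in \S\ref{assume} whose correction has radius of convergence zero.
\end{Proposition}

These eigenvalues meet all the conditions of \cite{Analytic}; the Diophantine one holds because $|na+k|,|nb+k|\geq\eta$ for $n\geq1$, $k\geq0$.

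Moreover, no case within reach of the original argument is lost. Both proofs rest on the scalar homological equation
\be\label{hom}
Q\,g'+(\bfm\cdot\bfl-\ell_j)\,g+\varphi=F\qquad(|\bfm|\geq2,\ 1\leq j\leq d)
\ee
for a holomorphic function $g$ and a constant $\varphi$. Let $\cB_\rho$ be the space of functions holomorphic on $D_\rho$ and continuous on its closure, with the sup norm $\|\cdot\|$.

\begin{Proposition}\label{Sharp}
Let $\rho_K<\rho<\rho_*$. There is a point $x\in D_\rho$ at which the solutions of (\ref{hom}), for $F\in\cB_\rho$, satisfy no bound $|g(x)|\leq C\|F\|$ with $C$ independent of $\bfm,j,F$.
\end{Proposition}

The iteration in \cite{Analytic} is built on Corollary 6 of that paper, which implies such a bound at every point of $D_{\rho_{min}}$. So it, too, requires $\rho_{min}\geq\rho_*$. It is not decided here for which individual choices of eigenvalues convergence persists when $\rho_K<\rho_0\leq\rho_*$.

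\subsection{Comments on the proofs.}
{\em (i)} The equation for $\bfH$ contains the composition $\bfphi\circ\bfH$ of two unknowns. The equation for the inverse of $\bfH$ contains no composition and is merely quadratic. Its nonlinear term costs one derivative in $\bfu$, which is recovered if (\ref{hom}) can be solved with a gain of $1/|\bfm|$ and no loss of domain. Majorizing the inverse map is a classical idea, going back to Poincar\'e \cite{Poincare}.

{\em (ii)} That gain is obtained by evaluating (\ref{hom}) at two points: a maximum point of $|g|$ and the zero of $\bfm\cdot\bfl$. The fact used at the first point is Jack's lemma \cite{Jack}, which Miller and Mocanu \cite{Miller,MM} made into a tool for bounding solutions of differential equations. The uniqueness argument in Lemma \ref{Key} is the one in \cite{Multiple}.

{\em (iii)} In Proposition \ref{Diverge}, the passage from a divergent first variation to a divergent nonlinear problem follows Ilyashenko \cite{Ilyashenko} and P\'erez-Marco \cite{PM}.

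\section{Proofs.}

\subsection{Proof of Theorem \ref{Main}.}

\subsubsection{The scalar equation.}

\begin{Lemma}\label{Key}
Let $\pm1\in D_\rho$ and $F\in\cB_\rho$. Then (\ref{hom}) has exactly one solution $(g,\varphi)$ with $g$ holomorphic on $D_\rho$, and $g\in\cB_\rho$. If $\rho>\rho_*$, then
\be\label{est}
|\bfm|\,\|g\|+|\varphi|\leq C\|F\|
\ee
with a constant $C\geq1$ independent of $\bfm$, $j$ and $F$.
\end{Lemma}

\begin{proof}
{\em I. Uniqueness.} Let $F=0$. The equation is linear and has no finite singular point outside $D_\rho$, so $g$ extends to an entire function. For large $|x|$ it gives $|g'|\leq{\rm const}\,(1+|g|)/|x|$. By Gronwall's inequality along rays, $g$ has polynomial growth, so it is a polynomial. If $g\neq0$ had degree $k$, the coefficient of $x^{k+1}$ in (\ref{hom}) would give $k+\bfm\cdot\bflam-\lambda_j=0$, contrary to (\ref{nonres}). Hence $g=0$ and $\varphi=0$.

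{\em II. Existence.} Let $\cB^1_\rho=\{g\,;\,g,g'\in\cB_\rho\}$, with norm $\|g\|+\|g'\|$. The operator $(g,\varphi)\mapsto Qg'$ from $\cB^1_\rho\times\CC$ to $\cB_\rho$ has a kernel of dimension two, and its range $\{F\,;\,F(\pm1)=0\}$ has codimension two. The other terms on the left of (\ref{hom}) define a compact operator, by the Arzel\`a--Ascoli theorem. The sum is thus Fredholm of index zero. It is injective by part I, so it has a bounded inverse. This also proves (\ref{est}) for any finite set of $\bfm$.

{\em III. Large $|\bfm|$.} Let $\rho>\rho_*$. The polynomials (\ref{defP}) have no zeros on $\partial D_\rho$, so by compactness and homogeneity there is $\kappa>0$ such that
\be\label{lower}
\left|\frac{s\,Q(x)}{x-c}+\bfm\cdot\bfl(x)\right|\geq\kappa\,(s+|\bfm|)\qquad(x\in\partial D_\rho,\ s\geq0,\ \bfm\in\NN^d).
\ee
We may assume $g\neq0$. Take $x_1\in\partial D_\rho$ with $|g(x_1)|=\|g\|$. At $x_1$ the tangential derivative of $\log|g|$ vanishes and its outward derivative is nonnegative. This says that $s=(x_1-c)g'(x_1)/g(x_1)$ is real and nonnegative. Evaluating (\ref{hom}) at $x_1$ and using (\ref{lower}), we get
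$$\kappa\,|\bfm|\,\|g\|\leq\|F\|+|\varphi|+C_1\|g\|.$$
Next evaluate (\ref{hom}) at $c_\bfm$, where $\bfm\cdot\bfl$ vanishes. This point lies in the fixed compact set $K\subset D_\rho$, so Cauchy's estimate for $g'$ gives
$$|\varphi|\leq\|F\|+C_1\|g\|.$$
In both inequalities $C_1$ is independent of $\bfm,j,F$. Together they yield $(\kappa|\bfm|-2C_1)\|g\|\leq2\|F\|$. For $|\bfm|\geq4C_1/\kappa$ it follows that $|\bfm|\,\|g\|\leq4\|F\|/\kappa$, and then that $|\varphi|\leq2\|F\|$.
\end{proof}

\subsubsection{The inverse map and the formal solution.}\label{formal}
Formal substitutions tangent to the identity, with coefficients holomorphic on $D_{\rho_0}$, form a group. We may therefore take as unknown the inverse of $\bfH$,
$$\bfw=\bfG(x,\bfu)=\bfu-\bfg(x,\bfu),\qquad\bfg=\sum_{|\bfm|\geq2}\bfg_\bfm(x)\bfu^\bfm.$$
By the chain rule, $\bfH$ linearizes $\cE[\bff-\bfphi]$ if and only if
\be\label{eqG}
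Q\,\partial_x\bfG+d_\bfu\bfG\,(\Lambda\bfu+\bff-\bfphi)=\Lambda\bfG,
\ee
that is,
\be\label{eqg}
Q\,\partial_x\bfg+d_\bfu\bfg\,\Lambda\bfu-\Lambda\bfg+\bfphi=\bff-d_\bfu\bfg\,(\bff-\bfphi).
\ee
Take the coefficient of $\bfu^\bfm$ in the $j$-th component of (\ref{eqg}). On the left we find the left side of (\ref{hom}) for the pair $(g_{\bfm,j},\phi_{\bfm,j})$. On the right, only terms of $\bfg$ and $\bfphi$ of degree less than $|\bfm|$ occur. So Lemma \ref{Key} determines all the coefficients recursively, on each disk $D_\rho\ni\pm1$ with $\rho<\rho_0$. By uniqueness the results for different $\rho$ agree. This proves (i).

\subsubsection{Convergence.}
Fix $\rho\in(\rho_*,\rho_0)$. For $r>0$ and a formal series $\bfv$ with coefficients $v_{\bfm,j}\in\cB_\rho$, put
$$[\bfv]_0=\sum_{\bfm,j}\|v_{\bfm,j}\|\,r^{|\bfm|-1},\qquad[\bfv]_1=\sum_{\bfm,j}|\bfm|\,\|v_{\bfm,j}\|\,r^{|\bfm|-1}.$$
Termwise multiplication shows that $[d_\bfu\bfg\;\bfv]_0\leq[\bfg]_1[\bfv]_0$. Since $\bff=O(|\bfu|^2)$, Cauchy's estimates show that $\varepsilon=[\bff]_0$ tends to $0$ with $r$. Choose $r<R_0$ so that $6C^2\varepsilon\leq1$.

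Let $S_N$ be the part of the sum $[\bfg]_1+[\bfphi]_0$ with $|\bfm|\leq N$. Apply (\ref{est}) to each coefficient of (\ref{eqg}) of degree at most $N+1$, and sum with the weights $r^{|\bfm|-1}$:
$$S_{N+1}\leq C\big(\varepsilon+S_N(\varepsilon+S_N)\big),\qquad S_1=0.$$
If $S_N\leq2C\varepsilon$, then $S_{N+1}\leq C(\varepsilon+6C^2\varepsilon^2)\leq2C\varepsilon$. By induction,
$$[\bfg]_1+[\bfphi]_0\leq2C\varepsilon\leq\tfrac13.$$
Thus $\bfphi$ and $\bfg$ converge uniformly for $x\in D_\rho$, $|\bfu|\leq r$, and there $|\bfg|\leq r/3$ and $d_\bfu\bfg$ has norm at most $1/3$.

For $|\bfw|<R=r/2$ the map $\bfu\mapsto\bfw+\bfg(x,\bfu)$ is therefore a contraction of $\{|\bfu|\leq r\}$. Its fixed point, a uniform limit of iterates, is holomorphic in $(x,\bfw)$. It inverts $\bfG$, so its Taylor series in $\bfw$ is $\bfH$. This proves (ii). \qed

\subsection{Proof of Proposition \ref{Radius}.}\label{pfRadius}
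Let $|x-c|>\rho_K$. Then $x$ is a zero of one of the polynomials (\ref{defP}) exactly when, for some $\bft\neq0$, the nonzero number
$$\omega_\bft(x)=\frac{(x-c)\;\bft\cdot\bfl(x)}{Q(x)}=\frac{\bft\cdot\bfa}{z(1)}+\frac{\bft\cdot\bfb}{z(-1)}=\frac{(\bft\cdot\bflam)\,z(c_\bft)}{z(1)\,z(-1)},\qquad z(\xi)=\frac{x-\xi}{x-c},$$
is negative. The three values of $z$ satisfy $|z-1|\leq\rho_K/|x-c|<1$. If all $a_j,b_j$ are positive, the middle expression gives $\Re\,\omega_\bft(x)>0$. If $|x-c|>2\rho_K$, then $|\arg z|<\pi/6$, and the last expression gives $|\arg\omega_\bft(x)|<\pi/2+3\pi/6=\pi$. \qed

\section{Appendices}

\subsection{A divergent correction: proof of Proposition \ref{Diverge}.}

\subsubsection{Some integrals.}
Let $x_0=-1+2i$, $p(x)=1/(x-x_0)$ and $y(x)=(1-x)^a(1+x)^b$, with principal branches. Then $Qy'=\ell y$, where $\ell=\ell_1$. Let $\gamma$ be the circular arc
$$\frac{1+x}{1-x}=\tau\,\frac ba,\qquad0<\tau<\infty.$$
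It joins $-1$ to $1$ in the upper half plane and passes through $c$ at $\tau=1$. Along it,
$$\tau\frac{d}{d\tau}\log y=\frac{1-\tau}{1/b+\tau/a}.$$
The real part has the sign of $1-\tau$, so $|y|\leq|y(c)|$ on $\gamma$.

As $\eta\to0$, the point $c=(7+14i\eta)/(1+4\eta^2)$ tends to $7$ from above. Hence the following hold for small $\eta$.
\begin{itemize}
\item[(a)] $|x_0-c|>\rho_K$, since the two sides tend to $\sqrt{68}$ and $8$.
\item[(b)] $x_0$ lies between $[-1,1]$ and $\gamma$, since $\arg\frac{1+x_0}{1-x_0}=\frac{3\pi}4$ and $\arg\frac ba\to\pi$.
\item[(c)] $|y(x_0)|>|y(c)|$, since $\log|y|=\eta\log|Q|+3\arg(1-x)-4\arg(1+x)$ tends to $-11\pi/4$ at $x_0$ and to $-3\pi$ at $c$.
\end{itemize}
Fix such an $\eta$, and fix $\rho_0$ with $\rho_K<\rho_0<|x_0-c|$. Multiply $y$ by a constant so that $y(x_0)=1$; then $q=|y(c)|<1$. For $n\geq1$ and $j\geq0$ put
$$I_{n,j}=\int_{-1}^1\frac{y^np^j}{Q}\,dx=\int_\gamma\frac{y^np^j}{Q}\,dx+2\pi i\,\mathop{\rm Res}_{x_0}\frac{y^np^j}{Q}.$$
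The path may be moved because $y=O(|Q|^\eta)$ at $\pm1$. The integral over $\gamma$ is at most ${\rm const}^{j+1}q^n$ in modulus. The residue is $0$ for $j=0$ and $1/Q(x_0)$ for $j=1$. In general it is at most ${\rm const}\,n^{j-1}$, as is seen by integrating over $|x-x_0|=1/n$. Also, $I_{n,0}$ is a nonzero multiple of $\Gamma(na)\Gamma(nb)/\Gamma(na+nb)$, so it never vanishes. For some $C_2$ and all large $n$ we thus have
\be\label{Inj}
|I_{n,0}|\leq C_2q^n,\qquad|I_{n,1}|\geq1/C_2,\qquad|I_{n,j}|\leq(C_2n)^j\quad(j\geq1).
\ee

\subsubsection{A family of equations.}
For a large integer $N$ and $\mu\in\CC$ let
$$f^\mu(x,u)=(Qp'+\ell p)\,u^2+\mu\,u^{N+1}(1+pu)^{1-N}.$$
This is holomorphic for $x\in D_{\rho_0}$ and $|u|<R_0=|x_0-c|-\rho_0$. Let $G^\mu,\phi^\mu$ be the formal solution of (\ref{eqG}) found in \S\ref{formal}. By induction in (\ref{eqg}), their coefficients of $u^n$ are polynomials in $\mu$ of degree at most $n-1$. Substitution in (\ref{eqG}) shows that $\phi^0=0$ and $G^0=u/(1+pu)$.

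In the variables $x$ and $w=G^0$, the vector field $Q\partial_x+(\ell u+f^0)\partial_u$ becomes $Q\partial_x+\ell w\partial_w$, and $u=w/(1-pw)$, $\partial_uG^0=(1-pw)^2$. Write
$$\partial_\mu\phi^\mu\big|_{\mu=0}=\sum_{n\geq1}\psi_nu^{n+1},\qquad\partial_\mu G^\mu\big|_{\mu=0}=\sum_{n\geq1}v_n(x)w^{n+1}.$$
Differentiating (\ref{eqG}) at $\mu=0$ gives
$$\sum_{n\geq1}(Qv_n'+n\ell v_n)\,w^{n+1}=\sum_{k\geq1}\psi_k\,w^{k+1}(1-pw)^{1-k}-w^{N+1}.$$
Multiply the coefficient of $w^{n+1}$ by $y^n/Q$ and integrate over $[-1,1]$. The left side gives $\int_{-1}^1(y^nv_n)'dx=0$. Since $I_{n,0}\neq0$, we obtain $\psi_n=0$ for $n<N$, $\psi_N=1$, and
\be\label{rec}
I_{n,0}\,\psi_n=-\sum_{j=1}^{n-N}\binom{n-2}{j}I_{n,j}\,\psi_{n-j}\qquad(n>N).
\ee

\subsubsection{Divergence.}
Choose $N$ so large that for all $n>N$ we have (\ref{Inj}) and
$$\frac{n-2}{C_2}\geq2,\qquad\sum_{j\geq2}(C_2n^2)^jq^{n(j-1)/4}\leq1,\qquad C_2q^{n/2}\leq1.$$
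We claim that $|\psi_{n-1}|\leq q^{n/2}|\psi_n|$ for all $n>N$. Assume this for the indices between $N$ and $n$. Then for $2\leq j\leq n-N$,
$$|\psi_{n-j}|\leq|\psi_{n-1}|\prod_{k=n-j+1}^{n-1}q^{k/2}\leq q^{n(j-1)/4}|\psi_{n-1}|.$$
So the terms with $j\geq2$ in (\ref{rec}) add up to at most $|\psi_{n-1}|$ in modulus, while the term $j=1$ is at least $2|\psi_{n-1}|$. Hence $|\psi_{n-1}|\leq C_2q^n|\psi_n|\leq q^{n/2}|\psi_n|$, which proves the claim. It follows that $|\psi_n|^{1/n}\to\infty$.

Suppose that $\phi^\mu=\sum\phi_n^\mu u^n$ had a positive radius of convergence for every $\mu$. The closed sets $\{\mu\,;\,|\phi^\mu_n|\leq L^n\mbox{ for all }n\}$, $L\in\NN$, would cover $\CC$, and by Baire's theorem one of them would contain a disk. Expand the polynomial $\phi_n^\mu$, of degree less than $n$, about the center of that disk. Cauchy's estimates then bound its derivative at $\mu=0$, which is $\psi_{n-1}$, by ${\rm const}^n$. This is a contradiction, so $\phi^\mu$ diverges for some $\mu$. \qed

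\subsection{The scalar equation on smaller disks: proof of Proposition \ref{Sharp}.}
Since $\rho<\rho_*$, one of the polynomials (\ref{defP}) has a zero outside $\overline{D_\rho}$. Zeros depend continuously on $(s,\bft)$, so we may take $\bft$ rational and, after rescaling, $\bft\in\NN^d\setminus\{0\}$. At this zero the function $\omega_\bft$ of \S\ref{pfRadius} is negative.

Now $\omega_\bft$ is holomorphic and nonzero on $\{|x-c|>\rho_K\}\cup\{\infty\}$. So $\arg\omega_\bft$ has a harmonic branch there, with $|\arg\omega_\bft(\infty)|<\pi/2$. By the strong maximum principle, the interval of its values on $\partial D_\rho$ has $\pi$ or $-\pi$ in its interior. Being real analytic and periodic, $\omega_\bft|_{\partial D_\rho}$ therefore crosses the negative axis in both directions.

Put $\ell=\bft\cdot\bfl$, and let $y$ be a nonzero local solution of $Qy'=\ell y$. In polar coordinates $x=c+\varrho e^{i\theta}$,
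$$\varrho\,\partial_\varrho\log|y|=\Re\,\omega_\bft,\qquad\partial_\theta\log|y|=-\Im\,\omega_\bft.$$
Thus at one of the crossings, $x_1$, the function $|y|$ has a strict local minimum relative to $\overline{D_\rho}$. Take a small disk $U$ centered at $x_1$, with $\pm1\notin\overline U$, and normalize $y$ so that $|y(x_1)|<1$ while $|y|>1$ on $\partial U\cap\overline{D_\rho}$. Split $\partial U$ into two closed arcs $\sigma,\sigma'$, with $|y|\geq1$ on $\sigma$ and with $\sigma'$ disjoint from $\overline{D_\rho}$. Define
$$g_n(x)=\frac1{2\pi i}\int_{\sigma'}\frac{y(\xi)^{-n}}{\xi-x}\,d\xi,\qquad F_n=Qg_n'+n\ell g_n\in\cB_\rho.$$
Then $(g_n,0)$ solves (\ref{hom}) for $\bfm=n\bft+(1,0,\ldots,0)$, $j=1$ and $F=F_n$. Integration by parts gives, uniformly on $\overline{D_\rho}$,
$$F_n(x)=O(1)+\frac n{2\pi i}\int_{\sigma'}\frac{\ell(x)Q(\xi)-\ell(\xi)Q(x)}{\xi-x}\;\frac{y(\xi)^{-n}}{Q(\xi)}\,d\xi.$$
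The first quotient in the integrand is a polynomial, so the path can be moved to $\sigma$, and $\|F_n\|=O(n)$. On the other hand, fix $x\in U\cap D_\rho$ with $|y(x)|<1$. Cauchy's formula on $\partial U$ gives $g_n(x)=y(x)^{-n}+O(1)$, which grows exponentially. \qed

\end{document}
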